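\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{A sharp criterion for sheetwise stationarity\\ in stationary integral varifolds}
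\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that an $n$-dimensional Lipschitz graph contained in the support of a stationary integral $n$-varifold is itself stationary if and only if it is differentiable $\cH^{n-1}$-almost everywhere.
In particular, every $n$-dimensional $C^1$ submanifold of the support is minimal, whatever the codimension.
For finite unions of $C^1$ graphs this confirms a conjecture of Minter and Stanbury \cite{MS26} and removes the H\"older hypothesis from a theorem of Luchese \cite{Luc26b}.
The general statement uses the signed excess estimate of \cite{Ope26a}. The proof of the conjecture does not depend on that estimate.
\end{abstract}

\paragraph{Introduction.}
Minter and Stanbury asked in \cite[Remark~1.6]{MS26} whether the sheets of a stationary sum of $C^{1,\alpha}$ graphs must be stationary one by one.
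Luchese \cite{Luc26b} showed that they must, by combining his Schauder theory for multi-valued maps \cite{Luc26a} with the planar frequency theory of Krummel, Minter and Wickramasekera \cite{KMW26}.
In the same remark, Minter and Stanbury conjectured that $C^1$ regularity is enough.
They noted that for two sheets the results of \cite{BKMW25} reduce this to the H\"older case, and that the graphs of $\pm|x_1|$ give a Lipschitz counterexample.
For any number of sheets, the passage to $C^{1,\alpha}$ is known under an additional $W^{2,2}$ hypothesis \cite{Sta26,Luc26c}.

In this note we prove the conjecture and find the exact condition under which a Lipschitz sheet is stationary.
The condition concerns that sheet alone, and the rest of the varifold need not be a union of graphs.
In this generality the conclusion was known for $C^2$ sheets, by the locality of the mean curvature \cite{Men13}.

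The difficulty lies at the flat points, where the varifold has a planar tangent cone, possibly of higher multiplicity.
By the recent preprint \cite{Ope26b}, the singular set of a stationary integral varifold has Hausdorff dimension at most $n-1$.
This does not settle the question, since a closed set of dimension $n-1$ can carry the divergence of a continuous vector field.
We therefore do not estimate the size of the flat singular set.
We show instead that the flat points can be covered by balls for which $\sum_i r_i^{n-1}\cE_i$ is arbitrarily small, where $\cE_i$ is an excess that controls the first variation of any sheet through the $i$th ball.

The cover is obtained by iterating a blow-up argument.
In the blow-up limit, the points of frequency greater than one form an $\cH^{n-1}$-null set.
Near a point of frequency one we have no rate of decay.
There, however, the deficit in the monotonicity formula is much smaller than the squared excess.
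The discrete Reifenberg theorem of Naber and Valtorta then lets us go down through as many scales as are needed for the excess to drop, while the sum of the $r_i^{n-1}$ stays bounded.

\paragraph{Dependence on earlier work.}
Besides classical varifold theory \cite{All72,Sim83}, we use two published theorems of Naber and Valtorta (Proposition~\ref{prop:NV}) and the signed excess estimate from the preprint \cite{Ope26a} (Proposition~\ref{prop:signed}).
For sums of $C^1$ graphs the last of these is elementary, and we prove it at the end of the note.
The proof of Lemma~\ref{lem:packing} follows the method of \cite{NV17,NV20}.
Measure-valued blow-ups of the kind used below, together with a frequency function at limits of density-$Q$ points and a dimension reduction, appear in \cite{Ope26b}.
Their antecedents are Almgren's frequency function \cite{Alm00} and the gradient Young measures of Hirsch and Spolaor \cite{HS24}.
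We prove what we need about them, and no centre manifold is required.

\paragraph{Main result.}
We write $B_r(x)$ for open balls in $\R^n$ and $\bB_r(X)$ for open balls in $\R^{n+k}$, omitting the centre when it is the origin.
The graph of a locally Lipschitz map $u:B_1\to\R^k$ is denoted by $\Gamma_u$, and $\mathbf v(u)$ is this graph viewed as a varifold of multiplicity one.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $k\geq1$, and let $V$ be a stationary integral $n$-varifold in an open set $U\subset\R^{n+k}$.
Let $u:B_1\to\R^k$ be locally Lipschitz, with $\Gamma_u\subset U\cap\spt\|V\|$.
Then $\mathbf v(u)$ is stationary in $B_1\times\R^k$ if and only if $u$ is differentiable at $\cH^{n-1}$-almost every point.
If $u$ is differentiable at every point, then it is smooth and solves the minimal surface system.
\end{theorem}

\begin{corollary}\label{cor:C1}
If $u_1,\ldots,u_Q\in C^1(B_1,\R^k)$ and $\sum_{i=1}^Q\mathbf v(u_i)$ is stationary in $B_1\times\R^k$, then every $u_i$ is smooth and has stationary graph.
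\end{corollary}

Put $\mu:=\|V\|$.
We identify planes with their orthogonal projections and write $T=T_Y$ for the tangent plane of $V$ at $Y$.
For $Q\in\mathbb N$, let $\cF_Q=\cF_Q(V)$ be the set of points at which some tangent cone is a plane of multiplicity $Q$.
Unless stated otherwise, constants depend only on $n$, $k$ and $Q$.

In orthonormal coordinates $(x,y)\in\R^n\times\R^k$ we write
\[
T=\begin{pmatrix}I_n-K&p^T\\ p&*\end{pmatrix},
\qquad
e:=\tr K=\tfrac12\bigl|T-(\R^n\times\{0\})\bigr|^2 .
\]
The diagonal blocks are positive semidefinite, as is $K$. The lower right block has trace $e$, and $T^2=T$ gives $p^Tp=K-K^2$.
If $V$ is stationary in $\bB_{10}$, the mean value and Caccioppoli inequalities give
\begin{equation}\label{eq:height}
\sup_{\bB_9\cap\spt\mu}|y|^2+\int_{\bB_9}e\,d\mu\leq C\int_{\bB_{10}}|y|^2\,d\mu .
\end{equation}
For a varifold in a cylinder over the $x$-plane, $[g]$ denotes the push-forward of the measure $g\mu$ under $(x,y)\mapsto x$, and $M:=[1]-Q\,dx$.

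Let $\phi(t):=\exp(-1/(1-t))$ for $t<1$ and $\phi(t):=0$ for $t\geq1$.
For $X\in\cF_Q$ set
\begin{align*}
W(X,r)&:=r^{-n}\int\phi\Bigl(\frac{|Y-X|^2}{r^2}\Bigr)d\mu(Y)-Q\int_{\R^n}\phi(|x|^2)\,dx,\\
\cD(X,r)&:=r^{-n-2}\int_{\bB_r(X)}|T^\perp(Y-X)|^2\,d\mu(Y).
\end{align*}
Then $W(X,0^+)=0$, and the monotonicity formula reads $r\partial_rW=-2r^{-n-2}\int\phi'\,|T^\perp(Y-X)|^2d\mu$.
Hence $W$ is nonnegative and nondecreasing, and
\begin{equation}\label{eq:mono}
\cD(X,r)+\int_0^r\cD(X,s)\,\frac{ds}s\leq CW(X,4r).
\end{equation}

We need three preliminary results.
The first is a removability criterion in the spirit of Harvey and Polking \cite{HP70}.
Let $\Omega\subset B_1$ be open and $F\in L^\infty(\Omega,\R^{(n+k)\times n})$.
For $B_{2\rho}(\xi)\Subset\Omega$ define
\[
\fl(\xi,\rho):=\sup\Bigl\{\int F:D\psi\,dx\ :\ \Lip\psi\leq\rho^{-1},\ \psi=0\text{ outside }B_{2\rho}(\xi)\Bigr\}.
\]
Call a set \emph{negligible} if it has countable covers by such balls $B_{\rho_i}(\xi_i)$ with $\sum_i\fl(\xi_i,\rho_i)$ arbitrarily small.
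A countable union of negligible sets is negligible.

\begin{lemma}[Removability]\label{lem:removability}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every $\cH^{n-1}$-null subset of $\Omega$ is negligible. So is every set of Lebesgue points of $F$ that has $\sigma$-finite $\cH^{n-1}$-measure.
\item If $\Omega$ is negligible, then $\dv F=0$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\fl(\xi,\rho)\leq C\rho^{n-1}\operatorname{mo}(\xi,2\rho)$, where $\operatorname{mo}(\xi,r)$ is the mean oscillation of $F$ on $B_r(\xi)$.
Since $F$ is bounded, null sets are negligible.
Now let $E$ be a set of Lebesgue points with $\cH^{n-1}(E)<\infty$, and let $\eta>0$.
Let $E_l$ be the Borel set of those $\xi$ with $B_{1/l}(\xi)\subset\Omega$ and $\operatorname{mo}(\xi,r)\leq\eta$ for all $r<1/l$, and put $E_0:=\varnothing$.
Cover each $E\cap(E_l\setminus E_{l-1})$ almost optimally by balls centred in it of radius less than $1/(2l)$.
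The total flux is at most $C\eta(\cH^{n-1}(E)+1)$, which proves (i).

For (ii), let $\psi\in C_c^1(\Omega,\R^{n+k})$.
From a cover of $\Omega$ select finitely many balls covering $\spt\psi$, ordered so that $\rho_1\geq\rho_2\geq\cdots$.
Let $0\leq\chi_i\leq1$ be $\rho_i^{-1}$-Lipschitz, equal to one on $B_{\rho_i}(\xi_i)$ and to zero outside $B_{2\rho_i}(\xi_i)$.
The functions $\zeta_i:=\max_{l\leq i}\chi_l-\max_{l<i}\chi_l$, with $\zeta_1:=\chi_1$, sum to one on $\spt\psi$.
Each vanishes outside $B_{2\rho_i}(\xi_i)$ and is $2\rho_i^{-1}$-Lipschitz.
Thus $|\int F:D\psi|\leq\sum_i|\int F:D(\zeta_i\psi)|\leq C\|\psi\|_{C^1}\sum_i\fl(\xi_i,\rho_i)$.
\end{proof}

For a measure $\nu$ on $\R^{n+k}$, put $\beta_\nu(X,s)^2:=\inf_Ls^{-n-1}\int_{\bB_s(X)}\operatorname{dist}(\cdot,L)^2\,d\nu$, where $L$ runs over affine $(n-1)$-planes.
Part (i) of the next statement is from \cite{NV20}, and part (ii) is the discrete Reifenberg theorem \cite[Theorem~3.4]{NV17}.

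\begin{proposition}[Naber--Valtorta]\label{prop:NV}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For a stationary integral $n$-varifold in $U$, the set $U\cap\spt\mu\setminus\bigcup_Q\cF_Q$ is countably $(n-1)$-rectifiable.
\item There are $\delta_0,C_0>0$, depending only on $n$ and $k$, with the following property.
Let $\bB_{\sigma_i}(X_i)$ be disjoint balls with $X_i\in\bB_1$ and $\sigma_i\leq1$, and let $\nu:=\sum_i\sigma_i^{n-1}\delta_{X_i}$. If
\[
\int_{\bB_\rho(X)}\int_0^\rho\beta_\nu(Y,s)^2\,\frac{ds}s\,d\nu(Y)\leq\delta_0\rho^{n-1}
\qquad\text{whenever }\bB_\rho(X)\subset\bB_2,
\]
then $\sum_i\sigma_i^{n-1}\leq C_0$.
\end{enumerate}
\end{proposition}

The third result is the case of a flat reference plane in \cite[Lemma~2.5 and Theorem~3.1]{Ope26a}, as recalled in \cite[Section~3]{Ope26b}.
We omit the explicit rate given there.

\begin{proposition}[Signed excess]\label{prop:signed}
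Let $V_j$ be stationary integral $n$-varifolds in $B_8\times\R^k$ that converge to $B_8\times\{0\}$ with multiplicity $Q$, with $\sup_{\spt\|V_j\|}|y|\to0$.
Let $d_j>0$ satisfy $[e]_j(B_8)\leq d_j\to0$.
Then $|M_j|(B_7)\leq Cd_j$ for large $j$, and
\[
\int\varphi\,d\bigl(2M_j-[e]_j\bigr)\leq o(d_j),
\]
uniformly over $1$-Lipschitz functions $\varphi:\R^n\to[0,1]$ supported in $B_1$.
\end{proposition}

\paragraph{The excess and a packing estimate.}
Fix $\gamma:=1/(n+7)$.
A \emph{fit} for a ball $\bB_r(X)\Subset U$ consists of orthonormal coordinates $(x,y)$ with origin $X$ and a bounded harmonic map $h:B_r\to\R^k$.
To a fit we attach the numbers
\[
a:=r^{-1}\sup_{B_r}|h|,\quad
b:=\Bigl(r^{-n-2}\int_{\bB_r(X)}|y-h(x)|^2d\mu\Bigr)^{1/2},\quad
\eps:=a+b,\quad \tau:=a^{1+\gamma}+b .
\]
If $\eps\leq1$, then $\frac12\eps^{1+\gamma}\leq\tau\leq\eps$.
We define
\[
\cE(X,r):=\inf\sqrt{\eps\tau},
\]
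the infimum being taken over all fits.
Taking $h=0$ shows that $\cE$ is at most the usual $L^2$ height excess.

\begin{lemma}[Packing]\label{lem:packing}
Let $E\subset\cF_Q$ lie in a ball of radius $r$, and let $t>0$.
Suppose that $\bB_{500r}(X)\Subset U$ and $W(X,500r)\leq t^2$ for all $X\in E$.
Then $E$ is covered by countably many balls $\bB_{r_i}(X_i)$ with $X_i\in E$, $r_i\leq10r$,
\[
\cE(X_i,10r_i)\leq Ct\qquad\text{and}\qquad\sum_ir_i^{n-1}\leq Cr^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\cT(X,s)^2:=\min_\pi s^{-n}\int_{\bB_s(X)}|T-\pi|^2d\mu$, where $\pi$ runs over $n$-planes.
Since $|\pi^\perp(Y-X)|\leq|T^\perp(Y-X)|+|T-\pi||Y-X|$, we have $\cE^2\leq2\cD+2\cT^2$.
Let $\Lambda=\Lambda(n,k)$ be a large constant.
For $X\in E$, let $\sigma_X$ be the largest $s\in(0,2r]$ with $\cT(X,50s)\leq\Lambda t$.
It exists because $\cT(X,\cdot)$ is left continuous and has lower limit zero at $0$.
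By \eqref{eq:mono}, $\cE(X,50\sigma_X)\leq C\Lambda t$.
If some $\sigma_X\geq r$, the single ball $\bB_{5\sigma_X}(X)$ suffices.
Otherwise, Vitali's lemma gives disjoint balls $\bB_{\sigma_i}(X_i)$, with $\sigma_i:=\sigma_{X_i}<r$, such that the concentric balls of radius $r_i:=5\sigma_i$ cover $E$.

We claim that every finite subfamily satisfies
\begin{equation}\label{eq:packing}
\sum\bigl\{\sigma_i^{n-1}:X_i\in\bB_R(X),\ \sigma_i\leq R\bigr\}\leq C_0R^{n-1}
\qquad\text{for all }X\text{ and }R .
\end{equation}
This implies the lemma.
We argue by induction on the number of balls.
Removing one ball shows that \eqref{eq:packing} holds with $C_0+1$ in place of $C_0$.
It is enough to improve the constant when $R\leq r$.
Fix such a ball $\bB_R(X)$, and let $\nu:=\sum\sigma_i^{n-1}\delta_{X_i}$, summed over the indices in \eqref{eq:packing}.

Suppose that $s\leq2r$ and $\beta_\nu(X_i,s)\neq0$.
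Then $\bB_s(X_i)$ contains at least two centres, so by disjointness $\sigma_l<s$ for every centre $X_l$ in it.
In particular $\cT(X_i,50s)>\Lambda t$.
Let $\bar X$ be the barycentre of $\nu$ in $\bB_s(X_i)$.
Let $\ell_1\geq\ell_2\geq\cdots$ be the eigenvalues of $\int_{\bB_s(X_i)}(X'-\bar X)\otimes(X'-\bar X)\,d\nu(X')$, and let $\pi$ be spanned by the first $n$ eigenvectors.
For $\mu$-almost every $Y$,
\[
\tfrac12\ell_n|T_Y-\pi|^2\leq\int_{\bB_s(X_i)}|T_Y^\perp(X'-\bar X)|^2d\nu(X')\leq\int_{\bB_s(X_i)}|T_Y^\perp(X'-Y)|^2d\nu(X').
\]
Integrating over $Y\in\bB_{50s}(X_i)$ and using $s^{n+1}\beta_\nu(X_i,s)^2\leq(k+1)\ell_n$, we obtain
\[
\beta_\nu(X_i,s)^2\leq\frac{Cs^{1-n}}{\Lambda^2t^2}\sum_l\sigma_l^{n-1}\cD(X_l,51s),
\]
where the sum is over those $l$ with $|X_i-X_l|<s$ and $\sigma_i,\sigma_l<s$.

Given a ball $\bB_\rho(X')$ with $\rho\leq2r$, multiply this by $\sigma_i^{n-1}$, sum over $X_i\in\bB_\rho(X')$ and integrate in $ds/s$ over $(0,\rho)$.
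We estimate the sum over $i$ by the weaker form of \eqref{eq:packing}, then the integral by \eqref{eq:mono}, and then the sum over $l$ by the weaker form of \eqref{eq:packing} again.
The result is at most $C\Lambda^{-2}(C_0+1)^2\rho^{n-1}$.
For large $\Lambda$, Proposition~\ref{prop:NV}(ii), rescaled to $\bB_R(X)$, gives \eqref{eq:packing}.
\end{proof}

\paragraph{The linearised problem.}
Let $f\geq0$ be a subharmonic function in $W^{1,2}_{\mathrm{loc}}$, let $S$ be a Radon measure with values in the symmetric $n\times n$ matrices, and let $m$ be a signed Radon measure. Suppose that
\begin{equation}\label{eq:system}
S\geq Df\otimes Df,\qquad \Delta(f^2)=2\tr S,\qquad \nabla m=\dv S,\qquad 2m\leq\tr S .
\end{equation}
With $\phi$ and $\phi'$ evaluated at $|x-z|^2/r^2$, define
\begin{align*}
A(z,r)&:=r^{-n}\int\phi\,dm,&
H(z,r)&:=-r^{-n-2}\int\phi'f^2\,dx,\\
I(z,r)&:=\tfrac12r^{-n}\int\phi\,d\tr S,&
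G(z,r)&:=-r^{-n-2}\int\phi'\,(x-z)\otimes(x-z):dS .
\end{align*}
We call $(f,S,m,Z)$ a \emph{limit system} if \eqref{eq:system} holds in $B_5$, the set $Z\subset\overline{B_1}$ is compact, and $A(z,r)\geq H(z,r)$ for $z\in Z$ and $0<r\leq3$.
For a ball $B_s(z)$ with $z\in Z$ and $s\leq10^{-3}$, put
\[
\kappa(z,s):=H(z,1000s)^{1/2},\qquad
\varpi(z,s):=\max_{z'\in Z\cap\overline{B_s(z)}}(A-H)(z',1000s).
\]

\begin{lemma}[Covering in the limit]\label{lem:linear}
Let $(f,S,m,Z)$ be a limit system with $f\not\equiv0$ in $B_2$.
There is a constant $C_*$, depending on the system, such that for every $\eta\in(0,10^{-3})$ the set $Z$ is covered by two finite families of balls $B_s(z)$, with $z\in Z$ and $s\leq\eta$, having the following properties:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item in the first family, $\kappa\leq\eta$ and $\sum s^{n-1}\leq1$;
\item in the second family, $s\leq\eta\kappa$, $\varpi\leq\eta^2\kappa^2$, $\kappa\leq C_*$ and $\sum s^{n-1}\kappa\leq C_*$.
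\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Frequency.}
Fix $z\in Z$.
Test the third equation in \eqref{eq:system} with $\phi\cdot(x-z)$ and the second with $\phi$, and differentiate $H$.
This gives
\begin{equation}\label{eq:identities}
r\partial_rA=2G-2I,\qquad I=-r^{-n-2}\int\phi'f\,(x-z)\cdot Df\,dx,\qquad r\partial_rH=2I-2H .
\end{equation}
Thus $I^2\leq GH$. We also have $H\leq A\leq I$, so $H$ is nondecreasing, and $H(z,3)>0$ by hypothesis.
Where $H>0$, the quotient $N:=A/H\geq1$ satisfies
\begin{equation}\label{eq:frequency}
r\partial_rN=\frac{2(GH-I^2)+2(I-A)(I-H)}{H^2}\geq2\Bigl(\frac{I-A}H\Bigr)^2 .
\end{equation}
Since $r\partial_r\log H=2(N-1)+2(I-A)/H$, the Cauchy--Schwarz inequality gives, for $\rho<r$,
\[
0\leq\log\frac{H(z,r)}{H(z,\rho)}-2\int_\rho^r\bigl(N(z,t)-1\bigr)\frac{dt}t
\leq\Bigl(2\bigl(N(z,r)-N(z,\rho)\bigr)\log\frac r\rho\Bigr)^{1/2}.
\]
Hence $H(z,r)>0$ for all $r\in(0,3]$. Writing $N(z):=N(z,0^+)$, we also find that, as $r\downarrow0$,
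\begin{equation}\label{eq:growth}
\frac{H(z,Rr)}{H(z,r)}\to R^{2N(z)-2}\quad\text{for each }R>0,
\qquad
\frac{\log H(z,r)}{\log r}\to2N(z)-2 .
\end{equation}

\step{Step 2: Blow-ups.}
Set $f_r(x):=f(z+rx)/(rH(z,r)^{1/2})$.
Let $S_r$ and $m_r$ be the push-forwards of $S$ and $m$ under $x\mapsto(x-z)/r$, divided by $r^nH(z,r)$.
By \eqref{eq:growth}, $f_r$ is bounded in $L^2_{\mathrm{loc}}(\R^n)$.
By \eqref{eq:system}, $S_r$ is then locally bounded and $f_r$ is bounded in $W^{1,2}_{\mathrm{loc}}$.
The nonnegative measures $\frac12\tr S_r-m_r$ are locally bounded because $I-A\leq I$.
Every sequence $r\downarrow0$ therefore has a subsequence along which we obtain a solution of \eqref{eq:system} on $\R^n$, with $f_r$ converging strongly in $L^2_{\mathrm{loc}}$.
For such a blow-up we let $Z$ be the set of all points where $A\geq H$ at every radius.
Step~1 and the present step apply at each of these points.

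Let $(f,S,m)$ now denote a blow-up, and let $\alpha:=N(z)$.
Then $H(0,r)=r^{2\alpha-2}$ and $N(0,r)=\alpha$ for all $r$.
By \eqref{eq:frequency}, $I=A=\alpha H$ and $G=\alpha^2H$ at the origin.
The identities $I-A=0$ and $G-2\alpha I+\alpha^2H=0$ have nonnegative integrands, and they give
\begin{equation}\label{eq:homogeneous}
2m=\tr S,\qquad x\cdot Df=\alpha f,\qquad (x\otimes x):S=\alpha^2f^2 .
\end{equation}

\step{Step 3: Points of frequency greater than one.}
We show by Federer's dimension reduction that $\cH^{n-1}(\{N>1\})=0$.
Otherwise, for some $\alpha_0>1$, the closed set $Z^*:=\{z\in Z:A(z,r)\geq\alpha_0H(z,r)\text{ for all }r\}$ has positive $\cH^{n-1}$-measure.
At $\cH^{n-1}$-almost every point of $Z^*$, the upper density of $Z^*$ with respect to the content $\cH^{n-1}_\infty$ is positive.
This content is upper semicontinuous under Hausdorff convergence of compact sets.
Hence a suitable blow-up at such a point again has $\cH^{n-1}(Z^*)>0$, and it satisfies \eqref{eq:homogeneous} with $\alpha\geq\alpha_0$.

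Suppose that the measure $S$ of this blow-up annihilates a subspace $L$ with $\dim L\leq n-2$, possibly $L=\{0\}$.
Repeat the construction at a point $z\notin L$.
By \eqref{eq:homogeneous},
\[
(z+rx)\otimes(z+rx):S_r=\alpha^2r^2f_r^2\longrightarrow0 .
\]
Being positive semidefinite, the new limit $S$ annihilates $L+\R z$.
After finitely many repetitions and a rotation, $S=S_{11}\,e_1\otimes e_1$ and $2m=S_{11}$.
The equation $\nabla m=\dv S$ then forces $m$ to be constant.
This contradicts $A(0,r)=\alpha r^{2\alpha-2}$ with $\alpha>1$.

By \eqref{eq:growth}, the set $\{N>1\}$ is the union of the null sets $\{N>1,\ \kappa(\cdot,1/l)\leq\eta\}$ over integers $l>1/\eta$.
Cover the $l$th set by balls centred in it, with radii $s\leq1/l$ and $\sum s^{n-1}\leq2^{-l}$.
Since $H$ is nondecreasing, these balls satisfy (a).

\step{Step 4: Points of frequency one.}
Let $N(z)=1$.
We have $\kappa^2\leq\max_ZH(\cdot,3)$, and \eqref{eq:growth} gives $s/\kappa(z,s)\to0$ as $s\downarrow0$.
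Since $N(z',r)$ is continuous in $z'$ and nondecreasing in $r$, it tends to one as $(z',r)\to(z,0)$ with $z'\in Z$.
For $|z'-z|\leq s$ and small $s$, we also have $H(z',1000s)\leq CH(z,4000s)\leq C\kappa^2$.
As $A-H=(N-1)H$, it follows that $\varpi(z,s)/\kappa(z,s)^2\to0$.

Every blow-up $f_0$ at $z$ is one-homogeneous and subharmonic with $H(0,\cdot)=1$, so $f_0\leq C$ in $B_1$. Therefore
\[
\langle\Delta f_0,\phi(|x|^2)\rangle=-2\int\phi'(|x|^2)f_0\,dx\geq-c\int\phi'(|x|^2)f_0^2\,dx=c,
\]
with $c=c(n)>0$.
Scaling back and using \eqref{eq:growth}, we get $s^{n-1}\kappa(z,s)\leq C(\Delta f)(B_{s/5}(z))$ for all small $s$.
For each $z$ choose $s\leq\eta$ so small that this holds, together with $s\leq\eta\kappa$ and $\varpi\leq\eta^2\kappa^2$.
Vitali's lemma gives a cover of $\{N=1\}$ by such balls for which the $B_{s/5}(z)$ are disjoint.
Thus $\sum s^{n-1}\kappa\leq C(\Delta f)(B_2)$, and (b) holds.
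Finally, since $Z$ is compact, we can pass to finite subfamilies.
\end{proof}

\paragraph{Blow-up at flat points.}
We next show that limit systems arise when the height over a harmonic graph is divided by $\tau$.
The term $a^{1+\gamma}$ in $\tau$ ensures that errors of order $\eps^3$ are $o(\tau^2)$, even at scales equal to a small power of $\eps$.

\begin{lemma}[Blow-up]\label{lem:blowup}
Let $V_j$ be stationary integral varifolds in $\bB_{10}$, with $0\in\cF_Q(V_j)$, converging to $\R^n\times\{0\}$ with multiplicity $Q$ and with mass ratios in $\bB_{10}$ at most $Q+1$.
Suppose that $\bB_{10}$ has fits in the standard coordinates with $0<\eps_j\to0$.
After passing to a subsequence, $\tau_j/\eps_j\to\theta\in[0,1]$ and there is a limit system with the following properties.
The set $Z$ consists of all subsequential limits of $x$-coordinates of points of $\cF_Q(V_j)\cap\bB_1$.
Moreover, given $z\in Z$ and $0<s\leq10^{-3}$, for all large $j$ and all $X\in\cF_Q(V_j)\cap\bB_1$ lying over $B_s(z)$,
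\begin{align}
\cE_j(X,30s)^2&\leq C\bigl(s+\theta\kappa(z,s)\bigr)\bigl(s^{1+\gamma}+\kappa(z,s)\bigr)\,\eps_j\tau_j,\label{eq:Ebound}\\
W_j(X,1000s)&\leq C\bigl(s^2+\varpi(z,s)\bigr)\,\eps_j^2 .\label{eq:Wbound}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $j$ where possible.

\step{Step 1: The harmonic average.}
By \eqref{eq:height}, $|y|\leq C\eps$ on $\bB_9\cap\spt\mu$.
We restrict $V$ to $\{|x|<8,\ |y|<1\}$ and regard it as a stationary varifold in $B_8\times\R^k$.
Then $[e](B_8)\leq C\eps^2$, and $|M|(B_7)\leq C\eps^2$ by Proposition~\ref{prop:signed}.
Test stationarity with the fields $(\zeta,0)$, $(0,\psi)$, $(0,\varphi y)$, $(y^i\zeta,0)$ and $(|y|^2\zeta,0)$, where $\zeta,\psi,\varphi$ depend only on $x$.
This gives
\begin{equation}\label{eq:exact}
\begin{gathered}
\nabla M=\dv[K],\qquad \dv[p]=0,\qquad \dv[p^Ty]=[e],\\
[p]=D[y]-\dv[y\otimes K],\qquad 2[p^Ty]=\nabla[|y|^2]-\dv[|y|^2K].
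\end{gathered}
\end{equation}
For distributions, write $\Phi\approx_l\Psi$ if $|\langle\Phi-\Psi,\varphi\rangle|\leq C\eps^3\|\varphi\|_{C^l}$ for all test functions $\varphi$.

By \eqref{eq:exact}, $\Delta[y]=\dv\dv[y\otimes K]$, and the measure $[y\otimes K]$ has mass at most $C\eps^3$.
Extend this measure by zero and subtract the Newtonian potential of its double divergence from $[y]$.
Since the gradient of the Newtonian kernel is locally integrable, we obtain a harmonic map $h$ on $B_8$ with
\[
[y]\approx_1Qh,\qquad [p]\approx_2Q\,Dh .
\]
If $h_0$ is the harmonic map of the given fit, then $Q(h-h_0)\approx_1[y-h_0]+h_0M$ in $B_7$.
The mean value property gives $\|h-h_0\|_{C^3(B_6)}\leq C\tau$, and hence $\|h\|_{C^3(B_6)}\leq C\eps$.

\step{Step 2: Approximate equations.}
Put $v:=y-h(x)$ and $q:=p-Dh(x)$, and define measures on $B_6$ by
\[
\lambda_j:=[|v|^2],\qquad \omega_j:=[q^Tv],\qquad S_j:=[q^Tq+K^2],\qquad m_j:=M-\tfrac Q2|Dh|^2 .
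\]
Expanding the products, and using Step~1 and $p^Tp+K^2=K$, we find
\[
\lambda_j\approx_1[|y|^2]-Q|h|^2,\qquad
\omega_j\approx_2[p^Ty]-Q\,Dh^Th,\qquad
S_j\approx_2[K]-Q\,Dh^TDh .
\]
Since $h$ is harmonic, $\dv(Dh^Th)=|Dh|^2$ and $\dv(Dh^TDh)=\frac12\nabla|Dh|^2$.
Hence \eqref{eq:exact} yields
\begin{equation}\label{eq:approx}
\nabla\lambda_j\approx_22\omega_j,\quad
\dv\omega_j\approx_3\tr S_j,\quad
\nabla m_j\approx_3\dv S_j,\quad
2m_j-\tr S_j\approx_22M-[e].
\end{equation}
By Step~1, $\lambda_j(B_6)\leq C\tau^2$.
The first two relations then give $\tr S_j(B_5)\leq C\tau^2$.

\step{Step 3: The sign condition.}
We claim that, for every fixed $0\leq\varphi\in C_c^\infty(B_5)$,
\begin{equation}\label{eq:sign}
\langle2m_j-\tr S_j,\varphi\rangle\leq o(\tau^2).
\end{equation}
At unit scale, Proposition~\ref{prop:signed} gives only $o(\eps^2)$.
We apply it instead at the scale $\sigma:=\eps^\gamma$, on which $Dh$ oscillates by $O(\tau)$.
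In this step constants may depend on $\varphi$.

Let $x_0\in B_5$, $|y_0|\leq C\eps$ and $P:=Dh(x_0)$. Put $\tilde x:=x-x_0$ and $\tilde y:=y-y_0$, and introduce the orthonormal coordinates
\begin{equation}\label{eq:rotation}
\begin{aligned}
x'&:=(I_n+P^TP)^{-1/2}(\tilde x+P^T\tilde y)=\tilde x+P^T\tilde y-\tfrac12P^TP\tilde x+O(\eps^4),\\
y'&:=(I_k+PP^T)^{-1/2}(\tilde y-P\tilde x)=\tilde y-P\tilde x+O(\eps^3),
\end{aligned}
\end{equation}
where the expansions hold on $\spt\mu$.
Let $e'$ be the quantity $e$ in these coordinates.
Expanding the projection onto the graph of $P$ gives
\begin{equation}\label{eq:tilt}
e'=e-2p:P+|P|^2+O(\eps^2e+\eps^3),\qquad e'\leq C\bigl(|p-P|^2+|K|^2+\eps^4\bigr).
\end{equation}

Write $\varphi=\sum_i\varphi_i$, where $\varphi_i\geq0$ is supported in $B_\sigma(x_i)$, $\|\varphi_i\|_{C^l}\leq C\sigma^{-l}$ for $l\leq2$, and the balls $B_{9\sigma}(x_i)\subset B_5$ have bounded overlap.
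For each $i$, use \eqref{eq:rotation} with $(x_0,y_0)=(x_i,0)$.
By \eqref{eq:tilt},
\[
\sigma^{-n}\int_{\{|x'|<8\sigma\}}e'\,d\mu\leq d_i:=C\bigl(\sigma^{-n}\tr S_j(B_{9\sigma}(x_i))+\eps^2\sigma^2\bigr).
\]
We have $\max_id_i\to0$ and $\sum_i\sigma^nd_i\leq C\tau^2$.
Moreover $\eps=o(\sigma)$ and $|M|(B_7)=o(\sigma^n)$.
Thus, for any choice of $i=i(j)$, the varifolds rescaled by $\sigma^{-1}$ in the coordinates $(x',y')$ satisfy the hypotheses of Proposition~\ref{prop:signed}.
It follows that, uniformly in $i$,
\begin{equation}\label{eq:localsign}
\int\varphi_i(x_i+x')\,(2-e')\,d\mu-2Q\int\varphi_i\,dx\leq o(1)\,\sigma^nd_i .
\end{equation}
By \eqref{eq:rotation}, \eqref{eq:tilt} and Taylor's formula, the left-hand side equals
\[
\langle2M-[e],\varphi_i\rangle+2P:\int(\varphi_ip+y\otimes D\varphi_i)\,d\mu-\int\dv_x(\varphi_iP^TP\tilde x)\,d\mu+O(\eps^3\sigma^{-2}).
\]
The second term is $O(\eps^3\sigma^{-1})$ because $[p]\approx_1D[y]$.
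The third is an integral against $M$, so it is $O(\eps^4\sigma^{-1})$.
Summing \eqref{eq:localsign} over $i$ gives $\langle2M-[e],\varphi\rangle\leq o(\tau^2)+C\eps^3\sigma^{-n-2}$.
The last term is $o(\tau^2)$ because $(n+4)\gamma<1$, and \eqref{eq:sign} follows from \eqref{eq:approx}.

\step{Step 4: Points of density $Q$.}
Define $A_j$ and $H_j$ in the same way as $A$ and $H$, with $m_j$ and $\lambda_j$ in place of $m$ and $f^2dx$.
Let $X=(x_0,y_0)\in\cF_Q(V_j)\cap\bB_1$ and $r\leq3$, and evaluate $\phi,\phi'$ at $|x-x_0|^2/r^2$.
Taylor's formula for $\phi$ and the relation $[|y-y_0|^2]\approx_1\lambda_j+Q|h-y_0|^2$ give
\[
W_j(X,r)=(A_j-H_j)(x_0,r)+\frac Q{r^n}\int\Bigl(\tfrac12\phi\,|Dh|^2+\frac{\phi'}{r^2}\,|h-y_0|^2\Bigr)dx+O(\eps^3r^{-n-4}).
\]
Split $h-y_0$ into its constant part at $x_0$, its linear part and the remainder.
The cross terms in the integral vanish, by orthogonality of spherical harmonics.
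The linear part contributes zero, by an integration by parts.
Hence, for some $c>0$,
\begin{equation}\label{eq:comparison}
W_j(X,r)+cr^{-2}|y_0-h(x_0)|^2\leq(A_j-H_j)(x_0,r)+C\eps^2r^2+C\eps^3r^{-n-4}.
\end{equation}
Next, repeating the computation of \eqref{eq:identities} with \eqref{eq:approx} in place of \eqref{eq:system}, we get
\[
r\partial_r(A_j-H_j)=-2r^{-n-2}\int\phi'\,\bigl(|q(x-x_0)-v|^2+|K(x-x_0)|^2\bigr)d\mu+O(\eps^3r^{-n-4}).
\]
The first term on the right is nonnegative.
Let $r_*:=\eps^{1/(n+6)}$, so that $\eps^2r_*^2=\eps^3r_*^{-n-4}=o(\tau^2)$.
Integrate from $r_*$ to $r$, and use \eqref{eq:comparison} at the radius $r_*$ together with $W_j\geq0$.
Uniformly in $X$ and in $r\in[r_*,3]$, we obtain
\begin{equation}\label{eq:lower}
(A_j-H_j)(x_0,r)\geq cr_*^{-2}|y_0-h(x_0)|^2-o(\tau^2).
\end{equation}

\step{Step 5: The limit.}
Along a subsequence, $\tau^{-2}(\lambda_j,\omega_j,S_j)$ converges weakly in $B_5$ to measures $(\lambda,\omega,S)$.
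By \eqref{eq:sign} and \eqref{eq:lower}, $\tau^{-2}A_j(0,1)$ is bounded, and we may assume that it converges.
Every test function on $B_5$ is a multiple of $\phi(|x|^2)$ plus the divergence of a test field.
So, by \eqref{eq:approx}, $\tau^{-2}m_j$ converges to a distribution $m$, and
\[
\nabla\lambda=2\omega,\qquad\dv\omega=\tr S,\qquad\nabla m=\dv S,\qquad2m\leq\tr S .
\]
In particular $m$ is a Radon measure and $\lambda$ is a subharmonic function.

The inequality $t^2\lambda+2t\,\xi\cdot\omega+(\xi\otimes\xi):S\geq0$, for $t\in\R$ and $\xi\in\R^n$, holds for each $j$.
It therefore holds in the limit, and also for the mollifications $(\lambda^\delta,\omega^\delta,S^\delta)$.
Thus $f^\delta:=(\lambda^\delta+\delta)^{1/2}$ satisfies $Df^\delta\otimes Df^\delta\leq S^\delta$ and $f^\delta\Delta f^\delta=\tr S^\delta-|Df^\delta|^2\geq0$.
Letting $\delta\downarrow0$, we see that $f:=\lambda^{1/2}$ is subharmonic, lies in $W^{1,2}_{\mathrm{loc}}$ and satisfies \eqref{eq:system}.

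For fixed $r$, the functions $\tau^{-2}A_j(\cdot,r)$ and $\tau^{-2}H_j(\cdot,r)$ converge uniformly on $\overline{B_1}$.
Hence \eqref{eq:lower} gives $A\geq H$ on $Z$, so we have a limit system.
It also gives $|y_0-h(x_0)|=o(\tau)$, uniformly in $X$.
The estimate \eqref{eq:Wbound} follows from \eqref{eq:comparison} and $\tau\leq\eps$.

To prove \eqref{eq:Ebound}, fit $\bB_{30s}(X)$ with the coordinates \eqref{eq:rotation} centred at $X$ and the harmonic map $h'(x'):=h(x_0+x')-y_0-Px'$.
On $\spt\mu$ we have $y'-h'(x')=v+O(\eps^3)$.
For large $j$, the parameters of this fit therefore satisfy $a'\leq Cs\eps$ and $b'\leq(C\kappa+o(1))\tau$.
Hence $a'+b'\leq C(s+\theta\kappa)\eps$ and $(a')^{1+\gamma}+b'\leq C(s^{1+\gamma}+\kappa)\tau$, as required.
\end{proof}

The last three lemmas combine into the statement that we will iterate.

\begin{proposition}[Covering of the flat points]\label{prop:covering}
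Let $V$ be a stationary integral varifold in $U$, and let $X_0\in\cF_Q$.
There is $\delta>0$ with the following property.
If $X\in\cF_Q$, $\bB_{10r}(X)\subset\bB_\delta(X_0)$ and $\cE(X,10r)\leq\delta$, then $\cF_Q\cap\bB_r(X)$ is covered by countably many balls $\bB_{r_i}(X_i)$ with $X_i\in\cF_Q$, $\bB_{10r_i}(X_i)\subset\bB_{10r}(X)$,
\[
\cE(X_i,10r_i)\leq\cE(X,10r)
\qquad\text{and}\qquad
\sum_ir_i^{n-1}\cE(X_i,10r_i)\leq\tfrac12r^{n-1}\cE(X,10r).
\]
\end{proposition}

\begin{proof}
Otherwise there is a ball violating the conclusion for each small $\delta=1/j$.
Its excess $\cE_j$ is positive, since a ball with zero excess serves as its own cover.
Choose fits with $\sqrt{\eps_j\tau_j}\leq2\cE_j$, so that $0<\eps_j\to0$, and rescale in their coordinates to $r=1$.
By monotonicity, the mass ratios of the resulting varifolds $V_j$ about the origin tend to $Q$.
By the constancy theorem, $V_j$ converges to $\R^n\times\{0\}$ with multiplicity $Q$.
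Let $\theta$ and $(f,S,m,Z)$ be given by Lemma~\ref{lem:blowup}.

Given a finite cover of $Z$ by open balls $B_s(z)$, for large $j$ every point of $\cF_Q(V_j)\cap\bB_1$ lies over one of them.
Let $E_j(z,s)$ be the set of those lying over $B_s(z)$.
If it is nonempty and $j$ is large, it is contained in a ball of radius $3s$ centred at any one of its points, and \eqref{eq:Ebound} bounds the excess of the tenfold enlargement.
We call this ball the \emph{direct cover} of $E_j(z,s)$.

Suppose first that $f=0$ in $B_2$.
Cover $Z$ by at most $Cs^{-n}$ balls of a common radius $s$, centred in $Z$, and use direct covers.
Here $\kappa=0$, so each excess is at most $Cs^{1+\gamma/2}\cE_j$ and the weighted sum is at most $Cs^{\gamma/2}\cE_j$.
For small $s$ and large $j$ this is a contradiction.

Otherwise, take the cover from Lemma~\ref{lem:linear}.
\begin{itemize}[nosep]
\item For a ball of type (a) use the direct cover. Its excess is at most $C\eta\cE_j$.
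\item For a ball of type (b) when $\theta=0$, use the direct cover again. Since $s\leq\eta\kappa$, its excess is at most $C\eta^{1/2}\kappa\cE_j$.
\item For a ball of type (b) when $\theta>0$, \eqref{eq:Wbound} gives $W_j(\cdot,1000s)\leq C\eta^2\kappa^2\eps_j^2$ on $E_j(z,s)$.
Apply Lemma~\ref{lem:packing} with $r=2s$. It covers $E_j(z,s)$ by balls with $\sum r_i^{n-1}\leq Cs^{n-1}$, each with excess at most $C\eta\kappa\eps_j\leq C\eta\theta^{-1/2}\kappa\cE_j$.
\end{itemize}
By (a) and (b), every excess and the total weighted sum are at most $C'\eta^{1/2}\cE_j$, where $C'$ depends on $C_*$ and $\theta$ but not on $\eta$.
All radii are at most $20\eta$.
Choosing $\eta$ small and then $j$ large gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is local, so we may work in a ball $\Omega\Subset B_1$ on which $u$ is $L$-Lipschitz.
Constants may now depend on $L$.

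\step{Step 1: Necessity and smoothness.}
This part is classical.
Suppose that $\mathbf v(u)$ is stationary.
The support of each of its tangent cones is an entire Lipschitz graph.
If the cone is invariant along an $(n-1)$-plane, this graph consists of two half-planes, and stationarity forces it to be a plane.
By the Caccioppoli inequality the gradients of the rescaled maps then converge in $L^2_{\mathrm{loc}}$, so the multiplicity is one.
Allard's theorem and elliptic regularity show that $u$ is smooth near such a point.
The remaining points form a set of dimension at most $n-2$, by the usual stratification, and $u$ is not differentiable at any of them.
This proves necessity, and reduces the last assertion of the theorem to sufficiency.

Assume from now on that $u$ is differentiable $\cH^{n-1}$-almost everywhere.
For $P\in\R^{k\times n}$ put
\[
\cA(P):=\sqrt{\det(I_n+P^TP)}\,\begin{pmatrix}I_n\\P\end{pmatrix}(I_n+P^TP)^{-1},
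\qquad F:=\cA(Du).
\]
The first variation of $\mathbf v(u)$ along a field $\Psi$ is $\int F:D\bigl(\Psi(\xi,u(\xi))\bigr)\,d\xi$.
By Lemma~\ref{lem:removability}(ii), it suffices to show that $\Omega$ is negligible.
Since $V$ has density at least one on its support, $\mu$ dominates the restriction of $\cH^n$ to $\Gamma_u$, and $T$ is the tangent plane of $\Gamma_u$ almost everywhere on $\Gamma_u$.

\step{Step 2: Points that are not flat.}
Let $u$ be differentiable at $\xi$, and let $\pi$ be the graph of $Du(\xi)$.
Along a subsequence of any sequence of radii tending to zero, the rescalings of $V$ about $(\xi,u(\xi))$ converge to an integral cone $\mathbf C$.
The rescaled graphs $\Gamma_j$ converge locally uniformly to $\pi$.
So, for every $R$,
\[
\limsup_{j\to\infty}\int_{\Gamma_j\cap\bB_R}|T-\pi|^2\,d\cH^n\leq\int_{\pi\cap\overline{\bB_R}}|T_Y\mathbf C-\pi|^2\,d\|\mathbf C\|(Y)=0,
\]
where the equality holds because $\mathbf C$ is rectifiable.
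Thus $\xi$ is a Lebesgue point of $F$.
By Proposition~\ref{prop:NV}(i) and Lemma~\ref{lem:removability}(i), the set of $\xi\in\Omega$ with $(\xi,u(\xi))\notin\bigcup_Q\cF_Q$ is negligible.

\step{Step 3: The excess controls the flux.}
Fix $X_0\in\cF_Q\cap\Gamma_u$ over $\Omega$.
We claim that, if $\delta$ is small, $\bB_{10r}(X)\subset\bB_\delta(X_0)$ and $\cE(X,10r)\leq\delta$, then
\begin{equation}\label{eq:flux}
\fl(\xi,\rho)\leq Cr^{n-1}\cE(X,10r)
\qquad\text{whenever }(\xi,u(\xi))\in\bB_r(X),\quad\rho:=\frac r{1+L}.
\end{equation}
Rescale to $r=1$, noting that the mass ratio of $\bB_{10}(X)$ is at most $Q+1$.
Take any fit with $\sqrt{\eps\tau}\leq2\delta$ and set $v:=y-h(x)$.
Let $\Sigma$ be the graph of $h$ in the coordinates of the fit, and let $\Pi(x)$ be its tangent plane at $(x,h(x))$.
The ambient gradients $\nabla v^i$ form an almost orthonormal basis of $\Pi(x)^\perp$, and $T:D^2v^i=K:D^2h^i$ because $h$ is harmonic.
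Test stationarity with $\chi^2\sum_iv^i\nabla v^i$, where $\chi$ is a cutoff supported in $\bB_9(X)$.
Using \eqref{eq:height}, we get
\[
\int_{\bB_8(X)}|T-\Pi(x)|^2\,d\mu\leq C(b^2+\eps^4)\leq C\tau^2 .
\]

The graph of $u$ over $B_{2\rho}(\xi)$ lies in $\bB_3(X)$.
By \eqref{eq:height} it is within $C\eps$ of the $x$-plane of the fit, and by the last estimate so is one of its tangent planes.
For small $\delta$, the surface $\Sigma\cap\bB_8(X)$ therefore contains the graph, in the original coordinates, of a smooth map $w:B_{2\rho}(\xi)\to\R^k$ with $|Dw|\leq C$ and $|w-u|\leq C\eps$.
Since $\Pi$ is $C\eps$-Lipschitz on $B_8$, at almost every point of the graph of $u$ over this ball we have $|Du-Dw|\leq C|T-\Pi(x)|+C\eps^2$.
Hence
\[
\int_{B_{2\rho}(\xi)}|F-\cA(Dw)|\leq C\tau .
\]
The mean curvature of $\Sigma\cap\bB_8(X)$ is $O(\eps^3)$, because $h$ is harmonic, so $|\dv\cA(Dw)|\leq C\eps^3$.
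Thus $\fl(\xi,\rho)\leq C\tau\leq C\sqrt{\eps\tau}$.
Taking the infimum over fits proves \eqref{eq:flux}.

\step{Step 4: Flat points.}
Keep $X_0$ fixed, and take $\delta$ small enough for both Step~3 and Proposition~\ref{prop:covering}.
Since some tangent cone at $X_0$ is a plane, there is $r\leq\delta/10$ with $\cE(X_0,10r)\leq\delta$.
The balls produced by Proposition~\ref{prop:covering} satisfy its hypotheses again.
After $l$ iterations we have a cover of $\cF_Q\cap\bB_r(X_0)$ with
\[
\sum_ir_i^{n-1}\cE(X_i,10r_i)\leq2^{-l}r^{n-1}\delta .
\]
The projection of $\Gamma_u\cap\bB_{r_i}(X_i)$ to the base is covered by at most $C$ balls of radius $r_i/(1+L)$ centred in it.
By \eqref{eq:flux}, the projection of $\Gamma_u\cap\cF_Q\cap\bB_r(X_0)$ is negligible.
Countably many such sets cover the set of $\xi\in\Omega$ with $(\xi,u(\xi))\in\bigcup_Q\cF_Q$.
Together with Step~2, this shows that $\Omega$ is negligible, so $\mathbf v(u)$ is stationary.
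\end{proof}

\paragraph{Unions of $C^1$ graphs.}
Corollary~\ref{cor:C1} is a special case of Theorem~\ref{thm:main}.
We finish by checking that it can be proved without \cite{Ope26a}.

\begin{proof}[Proof of Corollary~\ref{cor:C1}]
Let $V:=\sum_i\mathbf v(u_i)$, and let $X_0\in\cF_{Q'}$ for some $Q'\leq Q$.
Proposition~\ref{prop:signed} was used only in Steps~1 and~3 of Lemma~\ref{lem:blowup}.
In the proof of Proposition~\ref{prop:covering}, the varifolds to which it is applied are rotated and rescaled pieces of $V$, taken from neighbourhoods shrinking to $X_0$.
It suffices to prove the proposition for such sequences $V_j$.

The sheets through $X_0$ have a common tangent plane there.
Since they are $C^1$, the oscillation of the tangent planes of $V_j$ tends to zero.
As $V_j$ converges to the horizontal plane, its tangent planes become uniformly horizontal.
Hence, for large $j$, $V_j$ is the sum of the graphs of $C^1$ maps $w_1,\ldots,w_{Q'}$ on $B_8$, with $\max_i\sup|Dw_i|\to0$.
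With $g_i:=I_n+Dw_i^TDw_i$, the area formula gives
\[
2M_j=\sum_i2\bigl(\sqrt{\det g_i}-1\bigr)\,dx,
\qquad
[e]_j=\sum_i\sqrt{\det g_i}\,\bigl(n-\tr g_i^{-1}\bigr)\,dx .
\]
In both sums the $i$th term is $|Dw_i|^2+O(|Dw_i|^4)$.
Therefore $|2M_j-[e]_j|\leq o(1)\,[e]_j$ as measures, which gives both conclusions of Proposition~\ref{prop:signed}.
The proof of Theorem~\ref{thm:main} now applies to each $u_i$.
\end{proof}

Once the sheets are known to be smooth, \cite[Corollary~5]{Luc26b} applies to them.
Thus, for $C^1$ sheets too, the set where all of them share a first jet without coinciding nearby is countably $(n-2)$-rectifiable.

\end{document}
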